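\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HC}{H_{\omega_1}}
\newcommand{\Pc}{\mathcal{P}_{\omega_1}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The model companion of set theory: a short proof]
{A short proof that second order arithmetic is the model companion of set theory}
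\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venturi and Viale showed that, given class many Woodin cardinals, the theory of
$\HC$ is the model companion of the theory of $V$ in the signature naming all
$\Delta_0$-relations and all universally Baire sets of reals, and that its
$\Pi_2$-sentences are exactly the forcible ones. We prove this directly from the
definition of a Woodin cardinal, without generic ultrapowers, homogeneous trees,
or Woodin's generic absoluteness theorem. Their place is taken by one property of
an absolutely complemented tree: for any colouring of its nodes with few colours,
countably many colours suffice to produce its whole projection. The
characterization of the $\Pi_2$-sentences true in $\HC$ is obtained in $\ZFC$ alone.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives an elementary account of the link, found by Venturi and Viale
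\cite{VV}, between Robinson's model companionship and forcing. Expand the language
of set theory by predicates for the $\Delta_0$-relations and for the universally
Baire sets of reals, and assume there are class many Woodin cardinals. Their main
theorem (Corollary~\ref{cor:main} below) identifies the model companion of the
theory of $V$ as the theory of $\HC$. It also says that, for $\Pi_2$-sentences,
truth in $\HC$, forcibility, and a suitable form of consistency are the same.

The proof in \cite{VV} quotes two deep theorems from \cite{Larson}. One is Woodin's
generic absoluteness theorem, which is again used in the later treatment
\cite{VialeTame}. The other is that projections of universally Baire sets are
universally Baire. To prove the latter one usually constructs the generic
elementary embeddings of the stationary tower, uses them to show that absolutely
complemented trees are weakly homogeneous, and then obtains a complementing tree
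from the resulting measures by the method of Martin and Solovay
\cite{MS,Larson,Steel}. Recent accounts such as \cite{AS,GH} also invoke the
Martin--Steel theorem. The alternative route through the tree production lemma
\cite{Steel} rests on the same generic embeddings.

We dispense with the first theorem. Every hereditarily countable set has an
existential definition from a Borel predicate, namely the singleton of one of its
codes. So a $\Pi_2$-sentence false in $\HC$ is refuted by one true existential
sentence together with one true universal sentence, and $\ZFC$ proves that forcing
preserves both.

We prove the second theorem by a direct argument. Let $T$ be a tree which is
absolutely complemented up to and including a Woodin cardinal $\delta$, and colour
its nodes with fewer than $\delta$ colours. Lemma~\ref{lem:colours} finds countably
many colours such that each real in $p[T]$ has a branch using only these. Now colour
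each node by the dense sets which decide its rank. The attempts to meet the
countably many dense sets so selected form the required complementing tree.

Two comments are in order.
\begin{itemize}
\item The consistency clause of \cite[Cor.~5.7]{VV} mentions only the universal
fragment of the theory of $V$, and taken literally it makes the statement false. We
use the condition which the proof in \cite{VV} actually needs, in the formulation
later given by Viale \cite{VialeAMC}; see Remark~\ref{rem:consistency}.

\item Several ingredients are known, and are proved here so that no work is left to
citations. Lemma~\ref{lem:abs} is the countable model argument of
\cite[Lemma~1.2]{VialeMM}, with trees carried along as in \cite{FMW}. Replacing a
formula by its set of codes is the idea of \cite{VV}. Lemma~\ref{lem:capture} is
Woodin's form of the antichain catching argument of Foreman, Magidor and Shelah
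\cite{FMS,Woodin,Larson}; it is the first step in the theory of the stationary
tower, and the only one we need. The use of ranks to complement a tree goes back to
\cite{MS}, and Wilson \cite{Wilson} builds absolute complements from hypotheses of
another kind. Lemma~\ref{lem:colours} could be deduced from Woodin's weak
homogeneity theorem. Our point is that it has a short proof of its own and is all
that is required.
\end{itemize}

The sections have the following content:
\begin{itemize}
\item \S\ref{sec:background} fixes definitions and states the tree characterization
of universal Baireness, a theorem of $\ZFC$. Apart from this, our proof uses only
basic model theory and forcing.
\item \S\ref{sec:abs} proves a single absoluteness lemma, which serves both for
companionship and for forcibility.
\item \S\ref{sec:codes} finds the model companion for any family of predicates
closed under definability.
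\item \S\ref{sec:woodin} shows that the universally Baire sets form such a family.
This is the part which \cite{VV} takes from the literature.
\item \S\ref{sec:main} derives the main theorem.
\end{itemize}

\section{Model theoretic and set theoretic background}\label{sec:background}

\begin{definition}
A theory is \emph{model complete} if all embeddings between its models are
elementary. A \emph{model companion} of a theory $\Gamma$ is a model complete theory
$\Gamma^*$ in the same signature such that every model of either theory embeds into a
model of the other.
\end{definition}

A model companion is unique up to logical equivalence \cite[Thm.~3.2.9]{TZ}.

\begin{notation}
\leavevmode
\begin{itemize}
\item $\R$ is $2^\omega$. A \emph{set of reals} is a subset of some $\R^k$, which we
identify with $(2^k)^\omega$.
\item $\tau_\ST$ consists of $\in$, constants for $\emptyset$ and $\omega$, and a
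relation symbol for each $\Delta_0$-formula. For a family $\A$ of sets of reals,
$\tau_\A$ has in addition a relation symbol for each element of $\A$.
\item \emph{Existential}, \emph{universal} and $\Pi_2$ refer to the prefixes
$\exists\vec x$, $\forall\vec x$ and $\forall\vec x\,\exists\vec y$ in front of a
quantifier free $\tau_\A$-formula.
\item As in \cite{VV}, $V$ is treated as a $\tau_\A$-structure with a theory
$\Th(V)$. Transitive sets to which $\omega$ belongs are regarded as its substructures.
\end{itemize}
\end{notation}

\begin{definition}
$A\subseteq\R^k$ is \emph{universally Baire} if its preimage under every continuous
map from a compact Hausdorff space to $\R^k$ has the Baire property. $\UB$ is the
family of these sets.
\end{definition}

It is immediate that $\UB$ contains the Borel sets and is closed under boolean
operations and continuous preimages.

For a tree $T$ on $2^k\times I$, where $I$ is any set, $p[T]\subseteq\R^k$ is the set
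of first coordinates of its infinite branches. All trees contain the empty node.

\begin{definition}
Let $P$ be a forcing notion. Trees $T,S$ witness that $A\subseteq\R^k$ is
\emph{$P$-Baire} if $A=p[T]$ and $P$ forces $p[S]=\R^k\setminus p[T]$.
\end{definition}

\begin{theorem}[Feng, Magidor, Woodin {\cite[\S2]{FMW}}]\label{thm:FMW}
A set of reals is universally Baire if and only if it is $P$-Baire for every $P$.
\end{theorem}

Each of the assertions $z\in p[T]$ and $p[T]\cap p[S]\neq\emptyset$ says that a
certain tree is ill-founded, so it is absolute between $V$ and its generic
extensions. Let $T,S$ witness that $A$ is $P$-Baire and let $G$ be $V$-generic for
$P$. It follows that $p[S]=\R^k\setminus A$ in $V$, that $p[T]^{V[G]}\cap V=A$, and
that $p[T]^{V[G]}$ does not depend on the witnesses. We interpret the symbol for $A$
in $V[G]$ by this set. Then $V$ is a substructure of $V[G]$.

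If $P$ is trivial, every set of reals is $P$-Baire: any $A$ is the projection of the
tree on $2^k\times A$ having, for each $z\in A$, one branch with first coordinate $z$
and second coordinate constantly equal to $z$.

\section{Generic absoluteness for existential sentences}\label{sec:abs}

\begin{lemma}\label{lem:abs}
Assume all sets in $\A$ are $P$-Baire, and let $G$ be $V$-generic for $P$. Then
$\HC$, $V$, $\HC^{V[G]}$ and $V[G]$ satisfy the same existential
$\tau_\A$-sentences, and hence the same universal ones.
\end{lemma}

\begin{proof}
All four structures lie between $\HC$ and $V[G]$. So it is enough to show that an
existential sentence $\theta$ forced by some $q\in P$ holds in $\HC$. Let
$A_1,\dots,A_m$ be the elements of $\A$ occurring in $\theta$, with witnesses
$T_i,S_i$. For a large regular $\lambda$, take a countable $X\prec H_\lambda$
containing $P$, $q$ and these trees. Let $\pi:X\to N$ be its transitive collapse, and
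let $g\in V$ be $N$-generic for $\pi(P)$ with $\pi(q)\in g$.

In $N[g]$ the trees $\pi(T_i)$ and $\pi(S_i)$ project to complements, and $\theta$
holds when $A_i$ is read as $p[\pi(T_i)]$. Applying $\pi^{-1}$ to the nodes of a
branch shows that $p[\pi(T_i)]\subseteq A_i$ and $p[\pi(S_i)]\cap A_i=\emptyset$.
Therefore $N[g]$ reads $A_i$ as $A_i\cap N[g]$. Being countable and transitive, $N[g]$
is thus a substructure of $\HC$ satisfying $\theta$, and so $\HC\models\theta$.
\end{proof}

\section{Codes and the model completeness of
\texorpdfstring{$\Th(\HC)$}{Th(H(omega1))}}\label{sec:codes}

Let $e:\omega\to\omega\times\omega$ be the bijection given by $e(0)=(0,0)$ and
\[
e(m)=(i+1,j)\Rightarrow e(m+1)=(i,j+1),\qquad
e(m)=(0,j)\Rightarrow e(m+1)=(j+1,0).
\]
For $r\in\R$ put $E_r=\{e(m):r(m)=1\}$. A function $f$ with domain $\omega$ such that
\begin{equation}\label{eq:collapse}
f(j)=\{f(i):(i,j)\in E_r\}\quad\text{for all }j\in\omega
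\end{equation}
exists exactly when $E_r$ is well-founded, and it is then unique. In that case we
call it $f_r$, and we say that $r$ \emph{codes} the $n$-tuple
$(f_r(0),\dots,f_r(n-1))$.

Every tuple $\vec a$ from $\HC$ has a code. Indeed, let $f$ enumerate a countable
transitive set, starting with $\vec a$ and allowing repetitions, and take
$E_r=\{(i,j):f(i)\in f(j)\}$.

Moreover, \emph{$r$ codes $\vec x$} is expressed in $\HC$ by an existential
$\tau_\ST$-formula. It says that $r\in\R$ and there are functions $e,f$ with domain
$\omega$ which obey the displayed recursions and satisfy $f(i)=x_i$ for $i<n$. Only
the quantifiers on $e$ and $f$ are unbounded. So for $B\subseteq\R$ the formula
\[
\chi_B(\vec x):\qquad \exists r\,\bigl(B(r)\wedge r\text{ codes }\vec x\bigr)
\]
is existential in the signature $\tau_{\{B\}}$.

\begin{definition}
A family $\A$ of sets of reals is \emph{$\HC$-closed} if it contains each set of
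reals definable without parameters in $(\HC,\in,A_1,\dots,A_m)$ for some $m\geq0$ and
$A_1,\dots,A_m\in\A$.
\end{definition}

\begin{theorem}[{\cite[Thm.~5.2]{VV}}]\label{thm:companion}
If $\A$ is $\HC$-closed, then $\Th(\HC)$ is the model companion of $\Th(V)$ in the
signature $\tau_\A$.
\end{theorem}

\begin{proof}
Given a $\tau_\A$-formula $\phi(\vec x)$, let $B$ be the set of codes of the tuples
satisfying it in $\HC$. Then $B\in\A$. Every tuple has a code, and a real codes at
most one tuple of each length, so
\[
\HC\models\forall\vec x\,\bigl(\phi(\vec x)\leftrightarrow\chi_B(\vec x)\bigr).
\]
Since embeddings preserve existential formulae, $\Th(\HC)$ is model complete.

By Lemma~\ref{lem:abs} for the trivial forcing, the two complete theories contain the
same existential sentences. Hence each finite part of the diagram of a model of one
is consistent with the other, and compactness gives the required embeddings.
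\end{proof}

\section{Woodin cardinals and projections of universally Baire sets}
\label{sec:woodin}

We use the following standard form of the definition (see \cite[Thm.~26.14]{Kanamori}).

\begin{definition}\label{def:woodin}
An inaccessible $\delta$ is \emph{Woodin} if for all $D\subseteq V_\delta$ and
$\eta<\delta$ there is $\kappa\in(\eta,\delta)$ with the following property: for each
$\gamma\in(\kappa,\delta)$ there is an elementary $j:V\to M$, with $M$ transitive and
critical point $\kappa$, such that
\[
j(\kappa)>\gamma,\qquad V_\gamma\subseteq M,\qquad j(D)\cap V_\gamma=D\cap V_\gamma.
\]
\end{definition}

\begin{theorem}[Woodin]\label{thm:projection}
Assume there are class many Woodin cardinals. If $A\subseteq\R^k\times\R$ is
universally Baire, so is $B=\{x:\exists y\,(x,y)\in A\}$.
\end{theorem}

Two lemmas precede the proof. In both of them $\delta$ is a fixed Woodin cardinal.

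\subsection{Capturing dense sets}

$\Pc(I)$ is the set of countable subsets of $I$. A set $a\subseteq\Pc(I)$ is
\emph{stationary in $I$} if, for every countable family of partial finitary
operations on $I$ (constants included), some element of $a$ is closed under all of
them. This implies $I=\bigcup a$. The countable stationary tower $\Q$ consists of the
sets stationary in some $I\in V_\delta$, with
\[
\textstyle b\leq a\iff \bigcup a\subseteq\bigcup b\text{ and }
y\cap\bigcup a\in a\text{ for all }y\in b.
\]
A set $X$ \emph{captures} $a$ if $a\in X$ and $X\cap\bigcup a\in a$. We need three
simple facts, valid for any regular $\lambda>2^\delta$.
\begin{enumerate}
\item[(S1)] \emph{Given $a\in\Q$ and $w\in H_\lambda$, some countable
$X\prec H_\lambda$ with $w\in X$ captures $a$.} Take an element of $a$ closed under
the partial operations on $\bigcup a$ induced by the Skolem terms with parameters
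$a,w$, and form its hull together with $a,w$.
\item[(S2)] \emph{If $X\prec H_\lambda$, $I,b\in X$ and $X\cap I\in b\subseteq\Pc(I)$,
then $b$ is stationary in $I$.} Otherwise $X$ would contain a countable family of
operations witnessing the contrary, and $X\cap I$ would be closed under them.
\item[(S3)] \emph{Two conditions $a,a'$ captured by the same countable
$X\prec H_\lambda$ are compatible.} Apply (S2) to the set of countable
$y\subseteq\bigcup a\cup\bigcup a'$ with $y\cap\bigcup a\in a$ and
$y\cap\bigcup a'\in a'$.
\end{enumerate}

\begin{lemma}\label{lem:capture}
Let $D_n\subseteq\Q$ be dense for $n\in\omega$, let $\lambda>2^\delta$ be regular,
and let $w\in H_\lambda$. Some countable $Y\prec H_\lambda$ with $w\in Y$ captures an
element of each $D_n$.
\end{lemma}

\begin{proof}
Fix a countable $X_0\prec H_\lambda$ containing $w$, $\delta$, the sequence of the
$D_n$, and a function assigning to each $(n,\eta)$ a cardinal $\kappa$ as in
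Definition~\ref{def:woodin} for $D_n$ and $\eta$. It suffices to prove:
\begin{quote}
$(*)$ If $X_0\subseteq X\prec H_\lambda$ is countable, $n\in\omega$ and
$\eta\in X\cap\delta$, there is a countable $X'\prec H_\lambda$ which includes $X$,
captures an element of $D_n$, and satisfies $X'\cap V_\eta=X\cap V_\eta$.
\end{quote}
For then we extend $X_n$ to $X_{n+1}$ capturing some $d_n\in D_n$, with $\eta$ chosen
so that $d_0,\dots,d_{n-1}\in V_\eta$, and we let $Y=\bigcup_nX_n$.

To prove $(*)$, put $D=D_n$ and let $\kappa\in X$ be the cardinal assigned to
$(n,\eta)$. For any sets $x,u$ write
\[
x[u]=\{f(s): f\in x\text{ is a function and }s\in u^{<\omega}\cap\dom f\}.
\]
If $u\subseteq V_\kappa$ is countable, then $X[u]$ is countable and
\begin{equation}\label{eq:hull}
X\subseteq X[u]\prec H_\lambda,\qquad X[u]\cap V_\kappa=(X\cap V_{\kappa+1})[u].
\end{equation}
The inclusion comes from constant functions, and the equality from replacing $f$ by
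$f\cap V_\kappa$. Elementarity follows from the Tarski--Vaught test: finitely many
parameters from $X[u]$ can be written as $f_1(s),\dots,f_m(s)$ with a common $s$, and
$X$ contains a function choosing, for each $s'\in V_\kappa$, a witness to a given
formula about $f_1(s'),\dots,f_m(s')$ whenever $H_\lambda$ has one.

Call $x\in\Pc(V_{\kappa+1})$ \emph{good} if there is a countable $u\subseteq V_\kappa$
such that $x[u]$ captures an element of $D$ and $x[u]\cap V_\eta=x\cap V_\eta$. If
$X\cap V_{\kappa+1}$ is good, then $(*)$ follows from \eqref{eq:hull}.

Suppose it is not. The set $b$ of those $x$ which are not good belongs to $X$, so it
is stationary in $V_{\kappa+1}$ by (S2). Choose $d\leq b$ in $D$, an ordinal
$\gamma\in(\kappa,\delta)$ of uncountable cofinality with $d\in V_\gamma$, and
$j:V\to M$ as in Definition~\ref{def:woodin}. Then $d\in j(D)$. By (S1), for a large
regular $\lambda'$ there is a countable $Z\prec H_{\lambda'}$ which captures $d$ and
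contains $\kappa$ and $j\rest V_{\kappa+1}$. Put
\[
x=Z\cap V_{\kappa+1},\qquad u=Z\cap V_\gamma.
\]
Then $x\in b$, because $d\leq b$. Both $u$ and an enumeration of it lie in
$V_\gamma$, so in $M$ the set $u$ is a countable subset of $j(V_\kappa)$. We claim that
\[
u\subseteq j(x)[u]\subseteq Z.
\]
The first inclusion holds because $x$ contains the function
$\langle v\rangle\mapsto v$ ($v\in V_\kappa$). The second holds because $x$ is
countable, whence $j(x)=\{j(v):v\in x\}\subseteq Z$.

Thus $j(x)[u]$ and $Z$ have the same intersection with $V_\gamma$. In particular
$j(x)[u]$ captures $d$, and its intersection with $V_\eta$ is
$x\cap V_\eta=j(x)\cap V_\eta$. So $j(x)$ is good in $M$, relative to $j(\kappa)$,
$j(D)$ and $j(\eta)=\eta$. By elementarity $x$ is good, contradicting $x\in b$.
\end{proof}

\subsection{Countably many colours suffice}

\begin{lemma}\label{lem:colours}
Let $T,S$ witness that $A$ is $\Q$-Baire, and let $c:T\to K$ with $K\in V_\delta$.
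There is a countable $x\subseteq K$ such that every element of $A$ is the first
coordinate of a branch of $T$ all of whose nodes have their colour in $x$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $z_x\in A$ for each $x\in\Pc(K)$. For a finite
sequence $s$ let
\[
a_s=\{x\in\Pc(K):s\subseteq z_x\}.
\]
For each $n$, the sets $a_s$ with $s$ of length $n$ partition $\Pc(K)$. By
(S1)--(S3), those which are stationary in $K$ form a maximal antichain of $\Q$. Since
$a_s$ shrinks as $s$ grows, there is a $\Q$-name $\dot z$ for an infinite sequence
such that $a_s\Vdash s\subseteq\dot z$ whenever $a_s$ is stationary in $K$.

By the choice of $T,S$, there is a name $\dot\beta$ for a branch of $T$ or of $S$ with
first coordinate $\dot z$. Let $D_n$ be the dense set of conditions $d$ deciding
$\dot\beta\rest n$, and let $t(n,d)\in T\cup S$ be the value decided. For a large
$\lambda$, Lemma~\ref{lem:capture} gives a countable $Y\prec H_\lambda$ which contains
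$K$, $c$ and the maps $s\mapsto a_s$ and $t$, and which captures some $d_n\in D_n$ for
every $n$. Put $x=Y\cap K$ and $t_n=t(n,d_n)\in Y$.

The set $Y$ also captures each $a_{z_x\rest n}$, which is stationary in $K$ by (S2).
By (S3), these conditions and the $d_n$ are pairwise compatible. Hence the $t_n$ extend
one another, and their union has first coordinate $z_x$. As $z_x\notin p[S]$, only
finitely many $t_n$ lie in $S$, so all of them lie in $T$. But
$c(t_n)\in Y\cap K=x$ for every $n$, contrary to the choice of $z_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
We fix $P$ and show that $B$ is $P$-Baire. Let $\delta$ be Woodin with $P\in V_\delta$.
Theorem~\ref{thm:FMW}, applied to the disjoint sum of $P$ and $\Q$, gives trees $T,S$
on some $2^k\times2\times I$ witnessing that $A$ is both $P$-Baire and $\Q$-Baire. Let
$T'$ be $T$ viewed as a tree on $2^k\times(2\times I)$, so that $p[T']=B$.

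For $x\in\R^k$, let $T_x$ consist of the nodes of $T$ whose $2^k$-coordinate is an
initial segment of $x$. In any extension, $x\notin p[T']$ if and only if $T_x$ is
well-founded. Let $\rho(x,t)$ be the rank of $t$ in $T_x$ if $T_x$ is well-founded and
$t\in T_x$, and let it be $0$ otherwise.

Let $\mathcal N\in V_\delta$ be the set of nice $P$-names for elements of $\R^k$.
Colour $t\in T$ by the function $c(t):\mathcal N\to\mathcal P(P)$ given by
\[
c(t)(\sigma)=\{q\in P:q\text{ decides the value of }\rho(\sigma,t)\}.
\]
Each $c(t)(\sigma)$ is open and dense, and the set of colours is in $V_\delta$. By
Lemma~\ref{lem:colours} there are $c_0,c_1,\dots$ in the range of $c$ such that every
element of $A$ has a branch using only these colours.

Let $U$ be the tree on $2^k\times(\mathcal N\times P)$ of all sequences
$\langle(v_i,(\sigma,q_i)):i<n\rangle$, with $\sigma$ independent of $i$, such that
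$q_0\geq q_1\geq\dots$ and, for each $i<n$,
\[
q_i\in c_i(\sigma)\qquad\text{and}\qquad
q_i\Vdash\text{``$T_\sigma$ is well-founded and $\sigma(i)=v_i$''}.
\]
Let $G$ be $V$-generic for $P$. We check that $T'$ and $U$ project to complements in
$V[G]$.

\emph{The projections cover $\R^k$.} Let $x=\sigma_G\notin p[T']$, with
$\sigma\in\mathcal N$. By genericity we can choose $q_0\geq q_1\geq\dots$ in $G$
meeting the displayed requirements with $v_i=x(i)$. So $x\in p[U]$.

\emph{The projections are disjoint.} This is absolute, so we work in $V$. Suppose
that $(x,y)\in A$, and that $\sigma$ and $\langle q_i:i\in\omega\rangle$ witness
$x\in p[U]$. Let $t_0\subsetneq t_1\subsetneq\dots$ be the nodes of a branch of $T$ for
$(x,y)$ which uses only the colours $c_i$. For each $m$ there is $i$ with
$c(t_m)=c_i$, and then $q_i$ forces $\rho(\sigma,t_m)=\alpha_m$ for some ordinal
$\alpha_m$. For large $i$, the condition $q_i$ forces that $T_\sigma$ is well-founded
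and contains $t_m$ and $t_{m+1}$, with ranks $\alpha_m$ and $\alpha_{m+1}$. Hence
$\alpha_0>\alpha_1>\cdots$, which is impossible.
\end{proof}

What remains is the usual interpretation of $\HC$ in second order arithmetic.

\begin{corollary}\label{cor:closed}
If there are class many Woodin cardinals, then $\UB$ is $\HC$-closed.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:projection}, $\UB$ is closed under quantification over the reals,
and so contains the projective sets. The map $r\mapsto f_r(0)$ sends the coanalytic
set $W=\{r:E_r\text{ is well-founded}\}$ onto $\HC$. We pull relations on $\HC$ back to
$W$ along this map.

For $r,s\in W$, well-founded induction shows that $f_r(i)=f_s(j)$ if and only if
$(i,j)$ belongs to a bisimulation. By this we mean a relation $Z\subseteq\omega^2$ such
that, whenever $(m,n)\in Z$, each $E_r$-predecessor of $m$ is $Z$-related to an
$E_s$-predecessor of $n$ and conversely. So the pullbacks of $=$ and $\in$ are
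projective. Enumerating $V_\omega$ by the positive integers yields a continuous map
$y\mapsto y^*$ from $\R$ to $W$ with $f_{y^*}(0)=y$. The pullback of $A\in\UB$ is defined
on $W$ by $\exists\vec y\in A\,\bigwedge_if_{r_i}(0)=f_{y_i^*}(0)$, so it is in $\UB$.

By induction on formulae, every relation definable in $\HC$ from predicates in $\UB$
has its pullback in $\UB$. Finally, a set of reals is the preimage of its pullback
under $y\mapsto y^*$, applied coordinatewise.
\end{proof}

\section{The model companion of set theory with universally Baire predicates}
\label{sec:main}

From now on the signature is $\tau_\UB$. We write $\Th_\forall$ and $\Th_\exists$ for
the sets of universal and of existential sentences true in $V$.

\begin{corollary}[Venturi, Viale]\label{cor:main}
Assume there are class many Woodin cardinals. Then $\Th(\HC)$ is the model companion
of $\Th(V)$, and the following are equivalent for every $\Pi_2$-sentence $\psi$:
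\begin{enumerate}
\item\label{it:true} $\HC\models\psi$.
\item\label{it:mc} $\psi$ belongs to the model companion of $\Th(V)$.
\item\label{it:con} $\psi+\Th_\forall+\Th_\exists$ is consistent.
\item\label{it:force} Some forcing notion forces $\psi^{\HC}$.
\end{enumerate}
The equivalence of \eqref{it:true}, \eqref{it:con} and \eqref{it:force} holds without
any large cardinal assumption.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:companion} and Corollary~\ref{cor:closed} give the first assertion,
and with it the equivalence of \eqref{it:true} and \eqref{it:mc}. The rest of the
argument takes place in $\ZFC$.

The trivial forcing shows that \eqref{it:true} implies \eqref{it:force}. By
Lemma~\ref{lem:abs}, every $\HC^{V[G]}$ satisfies $\Th_\forall+\Th_\exists$, so
\eqref{it:force} implies \eqref{it:con}.

Finally, let $\psi$ be $\forall\vec x\,\exists\vec y\,\phi(\vec x,\vec y)$ with $\phi$
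quantifier free, and suppose that $\vec a$ is a counterexample to $\psi$ in $\HC$. Let
$r$ code $\vec a$. Then $\{r\}\in\UB$, and $\vec a$ is the only solution of
$\chi_{\{r\}}(\vec x)$. So $\HC$ satisfies
\[
\exists\vec x\,\chi_{\{r\}}(\vec x)\qquad\text{and}\qquad
\forall\vec x\,\forall\vec y\,
\bigl(\chi_{\{r\}}(\vec x)\to\neg\phi(\vec x,\vec y)\bigr).
\]
By Lemma~\ref{lem:abs}, the prenex forms of these sentences belong to $\Th_\exists$
and to $\Th_\forall$ respectively. Together they refute $\psi$. Hence \eqref{it:con}
implies \eqref{it:true}.
\end{proof}

\begin{remark}\label{rem:consistency}
In \cite[Cor.~5.7]{VV} the third item asks only that $\psi+\Th_\forall$ be consistent.
This follows from the other items, but does not imply them: the sentence
$\forall x\,(x=\emptyset\vee x=\omega)$ holds in the substructure
$\{\emptyset,\omega\}$ of $V$, which satisfies $\Th_\forall$.

The proof given there uses that every universal consequence of $\psi+\Th_\forall$ is
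already in $\Th_\forall$. This condition is exactly \eqref{it:con}. Indeed, by
compactness \eqref{it:con} fails if and only if $\psi+\Th_\forall$ refutes an element
of $\Th_\exists$, that is, proves a universal sentence false in $V$.
\end{remark}

\begin{remark}
The first assertion of Corollary~\ref{cor:main} does need a hypothesis beyond $\ZFC$.
Universally Baire sets are universally measurable \cite{FMW}, and in a model of Larson
and Shelah \cite{LS} every universally measurable set is $\mathbf{\Delta}^1_2$. In that
model the sets of reals with an existential $\tau_\UB$-definition in $\HC$ are
$\mathbf{\Sigma}^1_2$ (see \cite[Lemma~25.25]{Jech}). A universal $\Pi^1_2$ set then has
no such definition, so $\Th(\HC)$ is not model complete by Robinson's test
\cite[Lemma~3.2.7]{TZ}.
\end{remark}

\end{document}
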